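\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\begin{document}

\begin{center}
{\Large\textbf{Conserved Charges in Asymptotically Locally Anti-de Sitter Space-times of Any Dimension without a Reference Solution}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.2in}
\begin{center}\underline{ABSTRACT}\end{center}
\begin{quotation}
\noindent Cai and Cao (hep-th/0601101) expressed the conserved charges of even dimensional asymptotically locally anti-de Sitter space-times through the difference between the electric Weyl tensors of the solution and of a reference solution. We remove both the reference solution and the restriction on the dimension. An explicit polynomial in the operator $\dd\delta$, applied to the two-form $W_{abcd}\nabla^c\xi^d$, cancels all power divergences of the charge on closed cuts, for every dimension $n\geq4$ and every boundary metric. For even $n$ the resulting integral contains no conformal factor and no counterterm, and it converges to the holographic charge. For odd $n$ one more factor, containing the logarithm of the conformal factor, gives a finite charge that differs from the holographic one by a local term independent of the state. We prove that the polynomial is the minimal one for even $n$, and that no covariant two-form polynomial in the curvature and its derivatives avoids the logarithm for odd $n$. The formula is applied to static boundaries, topological black holes and Taub-Nut-AdS space-times.
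\end{quotation}

\section{Introduction}

In the AdS/CFT correspondence \cite{AdS} the boundary metric is the background on which the dual field theory lives, and it can be chosen freely. This leads to asymptotically \emph{locally} anti-de Sitter (AlAdS) space-times, whose boundary need not be conformally flat. When it is conformally flat, mass and angular momentum are given by the formula of Ashtekar, Magnon and Das \cite{AMD}, a surface integral of the electric part of the Weyl tensor. That formula has one form in all dimensions and needs no background, and it agrees with the Hamiltonian of Wald and Zoupas \cite{WZ,HIM}. For a general boundary it diverges above four dimensions.

Several remedies are known. Cai and Cao \cite{CC} showed that in even dimensions one may subtract the electric Weyl tensor of a reference solution with the same boundary. Holographic renormalization \cite{dHSS,PS} needs no reference and works in all dimensions, but it uses a radial cutoff and a series of counterterms that is found recursively. The charges obtained from the Euler term or from Kounterterms \cite{Aros,Olea} are in closed form, but above four dimensions this scheme agrees with holographic renormalization only for conformally flat boundaries \cite{AMOP}.

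In even dimensions the Euler scheme has recently been repaired by adding covariant total derivatives to the action. This was done in six dimensions, together with the Noether charges \cite{six}, and then in eight dimensions \cite{eight}. Case, Khaitan, Lin, Tyrrell and Yuan \cite{Case} gave a convergent formula for the renormalized volume in all even dimensions, and Anastasiou \cite{An} constructed the corresponding action. One expects the Noether charge of that action to be finite too. The action contains Weyl polynomials of all degrees from two to $n/2$, and it relies on the Euler density. The odd dimensional case is left open in \cite{An}, and it is noted in \cite{ABMO} that it cannot be repaired in the same way. In another direction, the holographic stress tensor has been expressed by conformal hypersurface invariants for even $n$, and for odd $n$ with conformally flat boundary \cite{BGKW}.

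In this paper we renormalize the charge directly, without an action. Let $\xi$ be an asymptotic Killing field of an $n$-dimensional solution with AdS radius $\ell$, and put
\begin{equation}\label{qdef}
\omega_{ab}=W_{abcd}\nabla^c\xi^d,\qquad
q=\prod_{j=1}^{\lfloor n/2\rfloor-2}\left(1+\frac{\ell^2\,\cD}{2j\,(n-3-2j)}\right)\omega ,
\end{equation}
where $(\cD p)_{ab}=\nabla_a\nabla^cp_{cb}-\nabla_b\nabla^cp_{ca}$ on two-forms $p$. Consider closed surfaces $S$ approaching the boundary, with future unit normal $u$ and outward unit normal $\nu$. We show that for even $n$ the charge is
\begin{equation}\label{main}
H_\xi=\frac{\ell^2}{16\pi G\,(n-3)}\lim\int_S q_{ab}u^a\nu^b\,dA .
\end{equation}
For odd $n$ the same formula holds with one more factor, $1-\frac{\ell^2}{n-3}\log\Omega\;\cD$, where $\Omega$ is the conformal factor. In every dimension the correction $q-\omega$ is a linear differential operator applied to a single current, which is quadratic in the Weyl tensor.

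The ingredients have earlier sources. The form $\omega$ is the four dimensional charge of \cite{Aros}, and its linearization is used in any dimension by Altas and Tekin \cite{AT}. Removing divergences by shifted Laplacians is the method of \cite{Case}, where it is applied to scalar invariants, and parity arguments like ours appear in \cite{Albin}. For even $n$ the operator in (\ref{qdef}) is, up to normalization, the Branson-Gover $Q$-operator on two-forms \cite{BG} in the factorized form found by Gover and \v{S}ilhan for Einstein metrics \cite{GS}. To our knowledge the charge formula, its odd dimensional version and the optimality statements are new.

Sec.~2 collects what we need about the boundary. The formula is derived for even $n$ in Sec.~3 and for odd $n$ in Sec.~4. In Sec.~5 a family of boundaries with torus sections shows that neither the polynomial nor the logarithm can be improved. Sec.~6 treats static boundaries and topological black holes, and Sec.~7 treats Taub-Nut-AdS and Taub-Bolt-AdS space-times. Sec.~8 contains the conclusion.

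\section{Holographic Charges and the Boundary of AlAdS Space-times}

Let $n=d+1\geq4$ and set $\ell=1$. We use the signature $(-,+,\dots,+)$ and the convention $[\nabla_a,\nabla_b]v_c=R_{abc}{}^dv_d$, and we consider vacuum solutions, $R_{ab}=-d\,g_{ab}$. Their Weyl tensor is
\begin{equation}\label{W}
W_{abcd}=R_{abcd}+g_{ac}g_{bd}-g_{ad}g_{bc},\qquad \nabla^aW_{abcd}=0 .
\end{equation}
We call a solution AlAdS if near its boundary $\cB$ it has the Fefferman-Graham form \cite{FG}
\begin{equation}\label{FG}
g=\frac{d\rho^2+h_\rho}{\rho^2},\qquad
h_\rho=\hat h_\rho+\rho^d(\alpha\log\rho+\tau)+O(\rho^{d+1}),\qquad
\hat h_\rho=h+\sum_{0<2j<d}\rho^{2j}h_{(2j)} .
\end{equation}
Here $h$ is an arbitrary smooth Lorentzian metric on $\cB$, with coordinates $x^i$ and covariant derivative $D$. Throughout, $O(\rho^k)$ means a quantity bounded by $\rho^k$ times a power of $|\log\rho|$, locally uniformly on $\cB$, whose derivatives along $\rho\partial_\rho$ and $\partial_i$ obey bounds of the same kind. We use three known facts.

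(i) The coefficients $h_{(2j)}$ and $\alpha$ are local functions of $h$. The tensor $\alpha$ vanishes for odd $d$. For even $d$ it is a multiple of the obstruction tensor, and it is traceless and divergence free \cite{FG}.

(ii) The holographic stress tensor is
\begin{equation}\label{T}
T_{ij}=\frac{d}{16\pi G}\left(\tau_{ij}+X_{ij}[h]\right),
\end{equation}
where $X$ is local in $h$ and vanishes for odd $d$. The only constraints on $\tau$ are that $T$ be conserved and that its trace equal the conformal anomaly, which is zero for odd $d$ \cite{dHSS,PS}.

(iii) If $h$ and $\tau$ are real analytic and satisfy these constraints, the series converges to a solution near $\cB$ \cite{FG,Kich}. This is needed only in Sec.~5.

A \emph{cut} $C$ is a compact spacelike hypersurface of $\cB$, without boundary unless we say otherwise. For a conformal Killing field $\xi_0$ of $h$, the holographic charge is
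\begin{equation}\label{Q}
Q_\xi[g]=\int_C T_{ij}u^i\xi_0^j\,dS .
\end{equation}
In integrals over $C$, the future unit normal $u$, the area element $dS$ and the positions of indices refer to $h$. Two solutions with the same $h$ satisfy
\begin{equation}\label{diff}
Q_\xi[g]-Q_\xi[g']=\frac{d}{16\pi G}\int_C(\tau-\tau')_{ij}u^i\xi_0^j\,dS ,
\end{equation}
and this is the difference of their covariant phase space Hamiltonians \cite{HIM,PS,CC}.

\paragraph{Order and parity.}
A tensor has \emph{order} $k$, written $O_k$, if its components in the frame $\rho\partial_\rho,\ \rho\partial_i$ are $O(\rho^k)$. The metric and the connection coefficients are bounded in this frame, so contraction and covariant differentiation preserve the order.

A tensor is \emph{even} if its components are Laurent series in $\rho$ and it is invariant under $\rho\to-\rho$. A coordinate component is then an even or odd function of $\rho$ according to the parity of its number of $\rho$ indices. The metric $\hat g=\rho^{-2}(d\rho^2+\hat h_\rho)$ is even, and $g-\hat g=O_d$.

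A tensor has \emph{type} $(k,m)$ if it is an even tensor of order $k$ plus a term $O_m$. A product of tensors of types $(k,m)$ and $(k',m')$ has type $(k+k',\min(k+m',k'+m))$. The connections of $g$ and $\hat g$ differ by $O_d$. Hence contraction and covariant differentiation with $g$ preserve the type whenever $m\leq k+d$, and they act on the even part through $\hat g$.

Let $\hat W$ be the right hand side of (\ref{W}) evaluated on $\hat g$. The level sets of $\rho$ have outward normal $\nu=-\rho\partial_\rho$ and extrinsic curvature $\delta^i_j-\kappa^i{}_j$, where $\kappa=\frac12\rho\,h_\rho^{-1}\partial_\rho h_\rho=O_2$. The Gauss, Codazzi and Riccati equations then give $\hat W=O_2$. Therefore
\begin{equation}\label{Wtype}
W\ \text{has type}\ (2,d).
\end{equation}
The Riccati equation, which holds for $\hat g$ as well, reads
\begin{equation}\label{ric}
E^i{}_j\equiv W^i{}_{ajb}\nu^a\nu^b=\left(-\rho\partial_\rho\kappa+2\kappa-\kappa^2\right)^i{}_j .
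\end{equation}

\paragraph{Asymptotic Killing fields.}
A vector field is an \emph{asymptotic Killing field} if $\xi^\rho=O(\rho)$, $\xi^i=\xi_0^i(x)+O(\rho)$ and $\mathcal L_\xi g=O_d$. The $\rho\rho$ and $\rho i$ components of the last condition are
\[
\rho\partial_\rho(\xi^\rho/\rho)=O(\rho^d),\qquad (h_\rho)_{ij}\,\partial_\rho\xi^j+\partial_i\xi^\rho=O(\rho^d).
\]
Integrating them shows that, up to a vector field of order $d$,
\begin{equation}\label{PBH}
\xi^\rho=\rho\,\sigma(x),\qquad \xi^i=\xi_0^i-\partial_j\sigma\int_0^\rho s\,h_s^{ij}\,ds .
\end{equation}
The $ij$ component at $\rho=0$ gives $\mathcal L_{\xi_0}h=2\sigma h$.

Conversely, let $\xi_0$ be any conformal Killing field and define $\xi$ by (\ref{PBH}), which is the standard extension of \cite{ISTY}. Then $\mathcal L_\xi g$ solves the linearized Einstein equations in the gauge (\ref{FG}) with $\delta h=0$, so it is $O_d$ by (i). Thus every conformal Killing field of the boundary extends, whether or not the bulk has a symmetry. Replacing $h_s$ by $\hat h_s$ in (\ref{PBH}) gives an even field $\hat\xi$, and we find
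\begin{equation}\label{xitype}
\xi\ \text{and}\ \nabla\xi\ \text{have type}\ (-1,d-1),\qquad
\nabla_{[c}\xi_{d]}=2\nu_{[c}\xi_{d]}+O_0 .
\end{equation}
The second relation follows by differentiating $\xi_adx^a=\rho^{-2}\xi_{0i}dx^i+O_0$.

\paragraph{Surface integrals.}
For a two-form $p$ write $(\dv p)_b=\nabla^ap_{ab}$. Let $\star p$ be the dual $(n-2)$-form, normalized to equal $p_{ab}u^a\nu^b\,dA$ on a spacelike surface. On $C_\epsilon=\{\rho=\epsilon\}\times C$ we have
\begin{equation}\label{V}
\int_{C_\epsilon}\star p=\int_C u_iV^i[p]\,dS,\qquad
V^i[p]=\rho^{-d}\sqrt{\frac{|h_\rho|}{|h|}}\;p^i{}_b\nu^b
=\rho^{3-d}\sqrt{\frac{|h_\rho|}{|h|}}\;h_\rho^{ij}p_{\rho j},
\end{equation}
with $V^i$ evaluated at $\rho=\epsilon$. Since $\sqrt{|h|}\,V^i=\sqrt{|g|}\,p^{\rho i}$,
\begin{equation}\label{radial}
\partial_\rho\big(\sqrt{|h|}\,V^i\big)+\partial_j\big(\sqrt{|g|}\,p^{ji}\big)=\sqrt{|g|}\,(\dv p)^i .
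\end{equation}

We write $S\to C$ for any family of embeddings of $C$ in $\{\rho>0\}$ that converges to the inclusion in the $C^1$ sense, in the coordinates $(\rho,x)$. Two members of such families bound a chain in $\{\rho>0\}$ whose coordinate volume tends to zero. Stokes' theorem therefore gives the following criterion.

\medskip
\noindent(S) \emph{If the coordinate components of $\sqrt{|g|}\,(\dv p)^a$ are locally bounded up to $\cB$, then $\lim_{S\to C}\int_S\star p$ exists and does not depend on the family. If two cuts bound a region $R\subset\cB$, the two limits differ, up to sign, by $\lim_{\rho\to0}\int_R\sqrt{|g|}\,(\dv p)^\rho\,d^dx$.}

\section{Conserved Charges in Even Dimensional AlAdS Space-times}

The divergences of $\int\star\omega$ are controlled by the current $\dv\omega$. We first show that each factor in (\ref{qdef}) makes this current decay faster by two powers of $\rho$. Sec.~3.1 holds for all $n\geq4$.

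\subsection{Analysis of the Weyl Current}

With $k_{ab}=(\mathcal L_\xi g)_{ab}$, every vector field satisfies
\[
\nabla_a\nabla_c\xi_d=-R_{cda}{}^e\xi_e+\tfrac12(\nabla_ak_{cd}+\nabla_ck_{ad}-\nabla_dk_{ac}).
\]
The Weyl tensor is traceless and divergence free, and $k=O_d$. Hence
\begin{equation}\label{J}
J_b\equiv(\dv\omega)_b=-Z_{bc}\xi^c+O_{d+2},\qquad Z_{bc}=W_{bdef}W_c{}^{def},
\end{equation}
and the remainder vanishes if $\xi$ is an exact Killing field. By (\ref{Wtype}) and (\ref{xitype}), $J$ has type $(3,d+1)$.

Let $\cM=\dv\dd$ be the Maxwell operator on one-forms. Since $\cD=\dd\,\dv$, we have $\dv\cD=\cM\,\dv$. Define
\begin{equation}\label{Pi}
\Pi(x)=\prod_{j=1}^{K}\left(1+\frac{x}{2j(d-2-2j)}\right),\qquad K=\lfloor n/2\rfloor-2 .
\end{equation}
Then
\begin{equation}\label{qJ}
q=\Pi(\cD)\,\omega=\omega+\dd\left(\frac{\Pi(\cM)-1}{\cM}\,J\right),\qquad \dv q=\Pi(\cM)J ,
\end{equation}
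where the quotient is a polynomial in $\cM$.

Let $s$ be even with $2\leq s\leq d-1$. We say that a one-form $I$ has \emph{level} $s$ if it is divergence free, has type $(3,d+1)$, and has coordinate components $I_i=O(\rho^s)$ and $I_\rho=O(\rho^{s+1})$. The type says that, up to $O(\rho^d)$, the component $I_i$ contains only even powers of $\rho$ and $I_\rho$ only odd ones. In particular $J$, which is divergence free because it is the divergence of a two-form, has level $2$.

Suppose that $I$ has level $s\leq d-2$. Write $I_i=\rho^sa_i+O(\rho^{s+2})$ and $F=\dd I$, so that
\begin{equation}\label{F}
F_{\rho i}=s\rho^{s-1}a_i+O(\rho^{s+1}),\qquad F_{ij}=O(\rho^s).
\end{equation}
In the coordinates (\ref{FG}),
\begin{align}
(\cM I)_i&=\frac{\rho^{d-1}(h_\rho)_{ik}}{\sqrt{|h_\rho|}}
\Big[\partial_\rho\big(\rho^{3-d}\sqrt{|h_\rho|}\,h_\rho^{kl}F_{\rho l}\big)
+\rho^{3-d}\partial_j\big(\sqrt{|h_\rho|}\,h_\rho^{jm}h_\rho^{kl}F_{ml}\big)\Big],\label{Mi}\\
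(\cM I)_\rho&=\frac{\rho^2}{\sqrt{|h_\rho|}}\,\partial_j\big(\sqrt{|h_\rho|}\,h_\rho^{jl}F_{l\rho}\big).\label{Mr}
\end{align}
Inserting (\ref{F}) and $h_\rho=h+O(\rho^2)$ gives
\begin{equation}\label{ind}
(\cM I)_i=-s(d-2-s)\,\rho^sa_i+O(\rho^{s+2}),\qquad (\cM I)_\rho=O(\rho^{s+1}).
\end{equation}

Now let $s\leq d-3$ and put
\[
I'=I+\frac{\cM I}{s(d-2-s)} .
\]
This form is divergence free and has type $(3,d+1)$. By (\ref{ind}), $I'_i=O(\rho^{s+2})$ and $I'_\rho=\rho^{s+1}b'+O(\rho^{s+3})$ for some function $b'$. The vanishing of the divergence reads
\begin{equation}\label{cons}
\partial_\rho\big(\rho^{1-d}\sqrt{|h_\rho|}\,I'_\rho\big)+\rho^{1-d}\partial_i\big(\sqrt{|h_\rho|}\,h_\rho^{ij}I'_j\big)=0 .
\end{equation}
The coefficient of $\rho^{s+1-d}$ in this equation is $(s+2-d)\sqrt{|h|}\,b'$, so $b'=0$. Thus $I'$ has level $s+2$. Taking $s=2,4,\dots,2K$ in turn, we conclude that
\begin{equation}\label{level}
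\dv q\ \text{has level}\ d-1\ \text{for even}\ n,\ \text{and level}\ d-2\ \text{for odd}\ n .
\end{equation}

Next we find the part of $q$ that depends on $\tau$. Let $\hat\omega$ be the even form built from $\hat g$, $\hat W$ and $\hat\xi$. By (\ref{Wtype}) and (\ref{xitype}),
\[
(\omega-\hat\omega)_{ab}=2(W-\hat W)_{abcd}\nu^c\xi^d+O_d .
\]
Contraction with $\nu^b$ leaves $-2(E-\hat E)_{ad}\xi^d+O_d$. From (\ref{ric}) and (\ref{FG}),
\begin{align}
-2(E-\hat E)&=(\rho\partial_\rho-2)\,\rho\partial_\rho\big[\rho^d(\alpha\log\rho+\tau)\big]+O_{d+1}\nonumber\\
&=\rho^d\big[d(d-2)(\tau+\alpha\log\rho)+2(d-1)\alpha\big]+O_{d+1}.\label{dE}
\end{align}
By (\ref{qJ}) the correction $q-\omega$ has type $(3,d+1)$. In (\ref{V}), a term $O_d$ contributes $O(\rho)$ to $V^i$. An even two-form of order $1$ contributes powers $\rho^{2k-d}$, up to $O(\rho^2)$. Therefore
\begin{equation}\label{key}
V^i[q]=\sum_{0<2k\leq d}\rho^{2k-d}\,v_k^i
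+\big[d(d-2)(\tau+\alpha\log\rho)+2(d-1)\alpha\big]^i{}_j\,\xi_0^j+O(\rho).
\end{equation}
The vectors $v_k$ come from $\hat g$ and $\hat\xi$, so they are local functions of $h$ and $\xi_0$. The same expansion, with other $v_k$, holds for $V^i[\omega]$.

\subsection{Derivation of Conserved Charges}

Let $n$ be even, so that $d$ is odd and $\alpha=0$. For any one-form $I$,
\begin{equation}\label{dens}
\sqrt{|g|}\,I^i=\rho^{1-d}\sqrt{|h_\rho|}\,h_\rho^{ij}I_j,\qquad
\sqrt{|g|}\,I^\rho=\rho^{1-d}\sqrt{|h_\rho|}\,I_\rho .
\end{equation}
For $I=\dv q$, (\ref{level}) gives $I_i=\rho^{d-1}a_i+O(\rho^d)$ and $I_\rho=O(\rho^d)$. The first density in (\ref{dens}) is then bounded and the second tends to zero. By (S), $\int_S\star q$ converges, and the limit is the same for homologous cuts.

We evaluate the limit on the surfaces $C_\epsilon$. All powers $\rho^{2k-d}$ in (\ref{key}) are odd, and hence strictly negative. Since the limit exists, their coefficients integrate to zero over $C$. What remains is $d(d-2)\int_C\tau_{ij}u^i\xi_0^j\,dS$. Comparing with (\ref{T}) and (\ref{Q}), we have proved the following.

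\begin{theorem}\label{t1}
Let $g$ be an AlAdS solution of even dimension $n\geq4$ with arbitrary boundary metric, let $\xi$ be an asymptotic Killing field, and let $C$ be a closed cut. Then
\begin{equation}\label{Heven}
H_\xi=\frac{1}{16\pi G(n-3)}\lim_{S\to C}\int_S\star q
\end{equation}
exists. It does not depend on how $S$ approaches $C$ or on how $\xi_0$ is extended to an asymptotic Killing field. It is the same for homologous cuts, and it equals the holographic charge $Q_\xi[g]$.
\end{theorem}

The form $q$ is built from $g$ and $\xi$ alone, so the conformal factor $\rho$ appears only in the proof. Up to terms that do not contribute, (\ref{J}) and (\ref{qJ}) give
\begin{equation}\label{low}
\begin{aligned}
n=4,5:&\qquad q_{ab}=W_{abcd}\nabla^c\xi^d,\\
n=6,7:&\qquad q_{ab}=W_{abcd}\nabla^c\xi^d-\frac{1}{n-5}\,\nabla_{[a}\big(Z_{b]c}\xi^c\big),\\
n=8:&\qquad q=\omega-\dd\Big[\Big(\frac5{12}+\frac{\cM}{24}\Big)(Z\xi)\Big].
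\end{aligned}
\end{equation}

For two solutions with the same $h$ the vectors $v_k$ coincide. By (\ref{dE}) and (\ref{key}), the difference of their integrands then converges pointwise to the difference of the rescaled electric Weyl tensors. This is the formula of Cai and Cao. Theorem~\ref{t1} splits it into two terms, each finite and each depending on one solution only.

\subsection{Cuts with Boundary}

Boundaries with Nut charge have no closed cuts, so we also record a pointwise statement for even $n$. The form $q$ has type $(1,d-1)$. By parity,
\[
\sqrt{|g|}\,q^{ji}=\sqrt{|h|}\sum_{k=1}^{K}\rho^{-2k}\beta_k^{ji}+O(1),
\]
where the antisymmetric tensors $\beta_k$ are local in $h$ and $\xi_0$. For $p=q$ the right hand side of (\ref{radial}) is bounded. We integrate (\ref{radial}) in $\rho$ and read off the constant of integration from (\ref{key}):
\begin{equation}\label{point}
V^i[q]=16\pi G(n-3)\,T^i{}_j\xi_0^j+D_j\beta^{ji}+O(\rho),\qquad
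\beta^{ji}=\sum_{k=1}^K\frac{\rho^{1-2k}}{2k-1}\,\beta_k^{ji}.
\end{equation}
Thus all remaining divergences of the integrand form a total derivative, which does not depend on the state. If $C$ has a boundary, one obtains $Q_\xi$ by subtracting the integral of $\beta$ over $\partial C$. No reference solution is needed in this case either.

\section{Conserved Charges in Odd Dimensional AlAdS Space-times}

Let $n\geq5$ be odd. By (\ref{level}) the current $I=\dv q$ has the form
\begin{equation}\label{ab}
I_i=\rho^{d-2}a_i+O(\rho^d),\qquad I_\rho=\rho^{d-1}b+O(\rho^d).
\end{equation}
The coefficients $a$ and $b$ belong to the even part, so they are local in $h$ and $\xi_0$. The coefficient of $\rho^{-1}$ in the conservation law (\ref{cons}) for $I$ gives $D^ia_i=0$.

The step of Sec.~3.1 cannot be repeated, because $s(d-2-s)$ vanishes at $s=d-2$. Instead we take a conformal factor $\Omega$, that is, a function such that $\Omega/\rho$ extends continuously and positively to $\cB$, and define
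\begin{equation}\label{qO}
q^\Omega=q-\frac{\log\Omega}{n-3}\,\cD q .
\end{equation}

First let $\Omega=\rho$. With $F=\dd I=\cD q$ we have
\[
(\dv q^\rho)_c=I_c-\frac{1}{d-2}\big(\rho F_{\rho c}+\log\rho\,(\cM I)_c\big).
\]
By (\ref{F}) with $s=d-2$, the combination $I_i-\rho F_{\rho i}/(d-2)$ is $O(\rho^d)$. By (\ref{ind}), so is $(\cM I)_i$. By (\ref{Mr}),
\[
(\cM I)_\rho=-(d-2)\rho^{d-1}D^ia_i+O(\rho^{d+1})=O(\rho^{d+1}).
\]
Using (\ref{dens}) we obtain
\begin{equation}\label{flux}
\sqrt{|g|}\,(\dv q^\rho)^i=O(\rho),\qquad \sqrt{|g|}\,(\dv q^\rho)^\rho=\sqrt{|h|}\,b+O(\rho).
\end{equation}
Hence (S) applies to $q^\rho$.

By (\ref{F}), the form $\star\cD q$ extends continuously to $\cB$, because
\begin{equation}\label{VD}
V^i[\cD q]=(d-2)\,a^i+O(\rho^2),\qquad \sqrt{|g|}\,F^{ij}=O(\rho).
\end{equation}
For a general $\Omega$ write $\Omega=e^f\rho$. Then $q^\Omega=q^\rho-f\,\cD q/(d-2)$, so $\int_S\star q^\Omega$ converges too. Its limit differs from that for $q^\rho$ by $-\int_Cf\,a_iu^i\,dS$.

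To find the limit we use $V^i[q^\rho]=V^i[q]-a^i\log\rho+O(\rho)$ and the expansion (\ref{key}). Since the limit exists, the negative powers and the logarithm must each integrate to zero over $C$. For the logarithm this means
\begin{equation}\label{aa}
\int_Ca_iu^i\,dS=d(d-2)\int_C\alpha_{ij}u^i\xi_0^j\,dS .
\end{equation}
The limit is the integral of the constant term of (\ref{key}). That term is $d(d-2)\,\tau^i{}_j\xi_0^j$ plus a local function of $h$ and $\xi_0$. This proves the following.

\begin{theorem}\label{t2}
Let $g$ be an AlAdS solution of odd dimension $n\geq5$ with arbitrary boundary metric, let $\xi$ be an asymptotic Killing field, and let $C$ be a closed cut.

\noindent{\rm(a)} The integral of $\star q$ has no power divergence:
\[
\int_{C_\epsilon}\star q=(n-1)(n-3)\log\epsilon\int_C\alpha_{ij}u^i\xi_0^j\,dS+\mathrm{const}+O(\epsilon).
\]

\noindent{\rm(b)} For every conformal factor $\Omega$ the limit
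\begin{equation}\label{Hodd}
H_\xi[g,\Omega]=\frac{1}{16\pi G(n-3)}\lim_{S\to C}\int_S\star q^\Omega
\end{equation}
exists. It does not depend on how $S$ approaches $C$ or on the extension of $\xi_0$. It depends on $\Omega$ only through the boundary metric that $\Omega$ defines, and
\[
H_\xi[g,e^f\Omega]=H_\xi[g,\Omega]-\frac{1}{16\pi G(n-3)}\int_Cf\,a_iu^i\,dS .
\]

\noindent{\rm(c)} If $\Omega$ defines the boundary metric $h$, then $Q_\xi[g]-H_\xi[g,\Omega]$ is the integral over $C$ of a local function of $h$ and $\xi_0$. Hence $H_\xi[g,\Omega]-H_\xi[g',\Omega]$ equals {\rm(\ref{diff})} for any two solutions with the same $h$.
\end{theorem}

Suppose that $h$ is conformally flat. Then (\ref{FG}) agrees with a metric of constant curvature up to $O_d$ \cite{FG}, so $W=O_d$ and $q^\Omega-\omega=O_{2d-1}$. Formula (\ref{Hodd}) becomes
\[
H_\xi=-\frac{1}{8\pi G(n-3)}\lim_{\epsilon\to0}\int_{C_\epsilon}E_{ab}u^a\xi^b\,dA ,
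\]
which is the Ashtekar-Das charge. The local term in (c) is then the usual Casimir contribution. For a general boundary the frame dependence in (b) is the effect of the conformal anomaly. For example, $a_i=-\frac14w_{jklm}w^{jklm}\,\xi_{0i}$ when $n=5$, where $w$ is the Weyl tensor of $h$.

By (S) and (\ref{flux}), the value of $H_\xi[g,\rho]$ changes between two cuts by a multiple of the integral of $b$. This flux does not depend on the state, so differences of charges are always conserved. The flux vanishes for conformally flat $h$. It also vanishes when $h$ is static and $\xi_0=\partial_t$. In that case the reflection $t\to-t$ preserves $\hat g$ and reverses $\xi$, while $b$ does not depend on $t$, so $b=0$.

\section{Boundaries with Torus Sections}

We now show that the two formulas cannot be simplified in the obvious ways. Let $n\geq5$ and $\cB=\mathbf R\times T^{d-1}$, with
\begin{equation}\label{torus}
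h_\lambda=-dt^2+dx^2+e^{\lambda\cos x}dy^2+e^{-\lambda\cos x}dz^2+(\text{flat directions}).
\end{equation}
Take $\xi=\partial_t$ and $C=\{t=0\}$. Choose $T^t{}_t$ equal to the anomaly and all other components of $T$ equal to zero. These data are analytic and satisfy the constraints, so by (iii) they define a static solution $g_\lambda$.

To first order in $\lambda$,
\[
\hat h_\rho=h_0+\lambda\,\varphi(\rho)\cos x\,(dy^2-dz^2),\qquad \varphi=\sum_{2m<d}\varphi_m\rho^{2m}.
\]
The linearized Einstein equation $\varphi''-(d-1)\varphi'/\rho-\varphi=0$ gives
\[
\varphi_0=1,\qquad 2m(2m-d)\,\varphi_m=\varphi_{m-1}.
\]
Thus $\varphi_m$ is nonzero and has the sign $(-1)^m$.

At first order the only components of $\hat W$ with a $t$ index are $\hat W^{ti}{}_{tj}=\kappa^i{}_j$, with $i,j$ spatial, and those related to them by symmetry. This follows from the reflection $t\to-t$ and the Gauss, Codazzi and Riccati equations. Hence $Z^t{}_t=2\,\mathrm{tr}\,\kappa^2$ at second order. Modulo $O(\rho^d)$, (\ref{J}) then gives
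\[
J=O(\lambda^2),\qquad J_t=\lambda^2\varphi'(\rho)^2\cos^2x+O(\lambda^3).
\]
The average of the $\lambda^2$ coefficient of $J_t$ over the torus is $\sum_sc_s\rho^s$, where
\begin{equation}\label{cs}
c_s=2\sum_{m+m'=s/2+1}mm'\,\varphi_m\varphi_{m'}\neq0\qquad(s\ \text{even},\ 2\leq s\leq d-2).
\end{equation}
The sum is nonzero because all its nonvanishing terms have the same sign.

At order $\lambda^2$ the operator $\cM$ may be replaced by its value at $\lambda=0$. By (\ref{Mi}) it then acts on the averaged $t$ component as $\rho^{d-1}\partial_\rho\,\rho^{3-d}\partial_\rho$. For any polynomial $P$, the average of the $\lambda^2$ coefficient of $(P(\cM)J)_t$ is therefore
\begin{equation}\label{avg}
\sum_sP\big(-s(d-2-s)\big)\,c_s\,\rho^s .
\end{equation}

\subsection{Even Dimensions}

Suppose that $\int_{C_\epsilon}\star P(\cD)\omega$ stays bounded for every $g_\lambda$. Integrate the $t$ component of (\ref{radial}) over the torus, with $p=P(\cD)\omega$. The second term drops out. It follows that the expansion of $\int\sqrt{|g|}\,(P(\cM)J)^t$ contains no power of $\rho$ below $\rho^{-1}$. The coefficients of these powers are smooth in $\lambda$, so (\ref{dens}), (\ref{cs}) and (\ref{avg}) give
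\[
P\big(-s(d-2-s)\big)=0\qquad\text{for}\ s=2,4,\dots,d-3 .
\]
These $K$ roots are distinct, since two of them could coincide only if $s+s'=d-2$, and $d-2$ is odd. They are exactly the roots of $\Pi$.

\subsection{Odd Dimensions}

Take $P=\Pi$ and $s=d-2$ in (\ref{avg}). Since $\Pi(0)=1$,
\[
\int_Ca_iu^i\,dS=\lambda^2c_{d-2}\,\mathrm{Vol}(T^{d-1})+O(\lambda^3).
\]
By (\ref{aa}), $\int_C\alpha_{ij}u^i\xi_0^j\,dS\neq0$ for small $\lambda\neq0$. Fix such a $\lambda$ and write $g=g_\lambda$. Since $\alpha$ is analytic, traceless and divergence free, there is a second static solution $g'$ with the same boundary and with $\tau'=\tau+\alpha$.

Let $p$ be any two-form given by a universal polynomial in the metric, its inverse, the curvature and its covariant derivatives, and linear in $\xi$ and its covariant derivatives. Evaluate it first on the metric of the form (\ref{FG}) with $h_\rho=\hat h_\rho+\rho^d\tau$ exactly. The result $V^i[p]$ is a Laurent series in $\rho$.

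Now add to $h_\rho$ a term $\chi(\rho)\psi_{ij}(x)$, with $\chi=\rho^d$ or $\chi=\rho^d\log\rho$. The field $\xi$ has order $-1$, and each tangential derivative of $\psi$ costs a power of $\rho$. Hence $V^i[p]$ changes by
\[
\rho^{-d}\sum_k\big[(\rho\partial_\rho)^k\chi\big]\,L_k^i(\psi)+O(\rho),
\]
where the finitely many maps $L_k$ are linear, algebraic and independent of $\rho$. Terms $O(\rho^{d+1})$ in $h_\rho$ contribute $O(\rho)$. Put $L=\sum_kd^kL_k$. Then $L^i(\alpha)$ is both the coefficient of $\log\rho$ in $V^i[p]$ for $g$, and the limit of the difference between $V^i[p]$ for $g'$ and for $g$.

If $p$ reproduces the differences (\ref{diff}), then $\int_Cu_iL^i(\alpha)\,dS\neq0$. A Laurent series cannot cancel a logarithm, so $\int_{C_\epsilon}\star p$ diverges for $g$. Together the two subsections prove the following.

\begin{theorem}\label{t3}
{\rm(a)} Let $n\geq6$ be even and let $P$ be a polynomial. If $\int_{C_\epsilon}\star P(\cD)\omega$ is bounded for all AlAdS solutions, Killing fields and closed cuts, then $\Pi$ divides $P$.

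\noindent{\rm(b)} Let $n\geq5$ be odd. There is no two-form, polynomial in the curvature and its covariant derivatives and linear in $\xi$ and its covariant derivatives, whose integral over $C_\epsilon$ converges for all AlAdS solutions, Killing fields and closed cuts and reproduces the differences {\rm(\ref{diff})}.
\end{theorem}

\section{Static Boundaries and Topological Black Holes}

\subsection{Six Dimensional Static Boundaries}

The cancellation in Theorem~\ref{t1} can be checked directly, without Stokes' theorem. Let $n=6$, $h=-dt^2+\gamma$ and $\xi=\partial_t$, where $\gamma$ is any metric on a closed four-manifold $C$. Let $P_{ij}$, $w_{ijkl}$ and $B_{ij}$ be the Schouten, Weyl and Bach tensors of $h$. For $d=5$ one has $h_{(2)}=-P$ and $h_{(4)}=\frac14(P^2-B)$ \cite{FG}, so (\ref{ric}) gives $E=\rho^4B+O_5$.

For the product metric, $w_{tktl}=\mathring P_{kl}$, where $\mathring P$ is one third of the traceless Ricci tensor of $\gamma$. Also $B_{tt}=P^{kl}w_{tktl}$ up to a divergence. The Ashtekar-Das integral therefore behaves as
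\begin{equation}
\int_{C_\epsilon}\star\omega=-\frac2\epsilon\int_CB_{tt}\,dS+O(1)=-\frac2\epsilon\int_C|\mathring P|^2\,dS+O(1).
\end{equation}
It diverges whenever $\gamma$ is not Einstein, for instance on $S^2\times T^2$. On the other hand,
\[
J_t=-\rho^2\,w_{tjkl}w_t{}^{jkl}+O(\rho^4)=2\rho^2|\mathring P|^2+O(\rho^4).
\]
By (\ref{V}) the correction in $q=\omega+\frac12\dd J$ contributes
\begin{equation}
\frac12\int_{C_\epsilon}\star\,\dd J=\frac2\epsilon\int_C|\mathring P|^2\,dS+O(\epsilon),
\end{equation}
and the two poles cancel.

\subsection{Black Holes with Einstein Horizons}

For an exact Killing field, the identity $\nabla_b\nabla_c\xi_d=R_{abcd}\xi^a$ and (\ref{W}) give
\begin{equation}\label{U}
\xi^a\omega_{ab}=\nabla_bU,\qquad U=\tfrac12\nabla_c\xi_d\nabla^c\xi^d-\xi_c\xi^c .
\end{equation}
Consider the black holes \cite{Birm}
\[
ds^2=-F\,dt^2+\frac{dr^2}{F}+r^2\gamma,\qquad F=r^2+k-\frac{2M}{r^{n-3}},
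\]
where $\gamma$ is any closed Einstein metric with Ricci tensor $(n-3)k\gamma$. For $\xi=\partial_t$ we have $U=F-\frac14F'^2$, and hence
\[
\omega_{ab}u^a\nu^b=U'=(n-2)(n-3)\,\frac{MF'}{r^{n-1}} .
\]
All components of $W$ with a $t$ index have order $d$. Thus $J=O_{2d-1}$, and the correction terms vanish at infinity. In even and odd dimensions alike,
\begin{equation}
H_{\partial_t}=\frac{(n-2)M}{8\pi G}\,\mathrm{Vol}(\gamma).
\end{equation}
This covers the wrapped branes of \cite{CC} and the topological black holes proposed there for further study, whether or not $\gamma$ has constant curvature.

\section{Taub-Nut-AdS and Taub-Bolt-AdS Space-times}

In dimension $n=2k+2$ the Lorentzian solutions with base $(S^2)^k$ are \cite{AC}
\[
ds^2=-F\Big(dt+2N\sum_{i=1}^k\cos\theta_i\,d\phi_i\Big)^2+\frac{dr^2}{F}+R\sum_{i=1}^k\big(d\theta_i^2+\sin^2\theta_i\,d\phi_i^2\big),
\]
\[
R=r^2+N^2,\qquad F=F_0(r)-\frac{2Mr}{R^k}.
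\]
Here $F_0=r^2+O(1)$ is an even rational function of $r$ that does not depend on $M$. For $k\geq2$ the Ashtekar-Das integral diverges \cite{CC,WW}. The surfaces of constant $t$ end on Misner strings, so Theorem~\ref{t1} does not apply, and we use Sec.~3.3 instead.

For $\xi=\partial_t$, (\ref{U}) gives
\[
U=F-\frac14F'^2+\frac{kN^2F^2}{R^2}=U_0(r)-\frac{4kM}{r^{2k-1}}+O(r^{-2k-1}),
\]
where $U_0$ is even in $r$. By symmetry, the pull-back of $\star\omega$ to a surface of constant $r$ is $R^kU'$ times the volume form of the base. We find
\[
R^kU'=(\text{odd powers of}\ r)+4k(2k-1)M+O(r^{-2}).
\]

The relation $d\rho/\rho=-dr/\sqrt F$ shows that $r\rho$ is even in $\rho$ up to $O(\rho^d)$. The poles in (\ref{point}) have order at most $d-4$, so the constant terms in $r$ and in $\rho$ agree. By (\ref{key}), $V^i[q]$ and $V^i[\omega]$ have the same constant term. After the string term $\beta$ is subtracted, the mass is
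\begin{equation}
Q_{\partial_t}=\frac{4k(2k-1)M\,(4\pi)^k}{16\pi G\,(2k-1)}=\frac{(n-2)(4\pi)^{(n-2)/2}M}{8\pi G}.
\end{equation}
For $n=4,6,8,10$ this equals $M/G$, $8\pi M/G$, $48\pi^2M/G$ and $256\pi^3M/G$. The Nut and Bolt solutions each receive their own mass. After continuation to the Euclidean sector, the difference of the two reproduces the results of \cite{CC,CFM}.

\section{Conclusion and Discussion}

We have extended the Weyl tensor formula for conserved charges to vacuum AlAdS space-times of every dimension $n\geq4$, with any boundary metric and no reference solution. In even dimensions the integrand is built from the physical metric and the asymptotic Killing field alone. Its integral is the holographic charge, and the polynomial that enters is the smallest possible. In odd dimensions the same polynomial removes all power divergences. The logarithm that remains has the charge of the obstruction tensor as its coefficient, and it is removed by the last factor in (\ref{qO}). Theorem~\ref{t3} shows that no covariant polynomial formula can do without such a factor.

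The results have three limitations. On cuts with boundary the local term of Sec.~3.3 must be kept. In odd dimensions the charge can have a local flux that does not depend on the state, and we have not found a closed expression in general dimension for the Casimir term in Theorem~\ref{t2}(c). Finally, we have treated only the vacuum equations. Slowly decaying matter adds new exponents $s$ to the expansion of the current. Equation (\ref{ind}) suggests one factor $1+\cD/(s(d-2-s))$ for each of them, and it would be interesting to see whether this reproduces the holographic charges of scalar theories.

\end{document}
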